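\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\la{\langle}\def\ra{\rangle}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cT{\mathcal T}\def\cI{\mathcal I}
\def\fh{\mathfrak h}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fp{\mathfrak p}
\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fa{\mathfrak a}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Eisenstein cohomology of arithmetic Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the arithmetic subgroup of a complete symmetrizable Kac--Moody group, and let $V$ be an integrable highest weight module, possibly trivial. We construct a spectral sequence which computes $H^*(\Gamma,V)$ from the discrete automorphic spectra of the finite-dimensional Levi subgroups. For loop groups and compact hyperbolic groups, and regular highest weight, we obtain a closed formula: the cohomology is a direct sum of cuspidal cohomology groups, one for each finite parabolic subgroup of the Weyl group. The same formula holds in every type for cohomology relative to the parabolic subgroups of infinite type.
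\end{abstract}

\maketitle

\section{Introduction}

Langlands' theory of Eisenstein series \cite{La} has two principal arithmetic applications. One is to $L$-functions. The other, begun by Harder \cite{H}, is to the cohomology of arithmetic groups. Its main general result is Franke's spectral sequence \cite{F}, which builds this cohomology from the discrete spectra of Levi subgroups and which degenerates when the coefficients have regular highest weight (see also \cite{LS}).

Arithmetic loop groups and their Eisenstein series were introduced by Garland \cite{G80,G06}. The theory was extended to number fields in \cite{Li} and to indefinite Kac--Moody groups in \cite{CLL1,CGLLM}. Series induced from cusp forms on a finite-dimensional maximal Levi subgroup turn out to be entire. This is proved for loop groups in \cite{BK,GMP}, and for indefinite groups in \cite{CLL2} under a condition called Property RD. Patnaik and Satpathy \cite{PS} have constructed a Borel--Serre bordification for loop groups. Cohomology has been studied for the topological Kac--Moody groups \cite{Ki} and over finite fields \cite{AR}, but we know of no earlier computation for the arithmetic groups. This leaves the question: \emph{what is the cohomology of an arithmetic Kac--Moody group, and which automorphic forms occur in it?}

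In this paper we extend Franke's spectral sequence to all symmetrizable Kac--Moody groups. No condition such as Property RD is required.

To state the results, let $G$ be the complete Kac--Moody group over $\Q$ with simple roots $\alpha_i$, $i\in I=\{1,\dots,r\}$, and infinite Weyl group $W$. Let $\Gamma\subset G$ be its arithmetic subgroup, and let $V$ be the irreducible complex module with dominant integral highest weight $\Lambda$. The group $\Gamma$ carries the topology of the completion, and $H^*(\Gamma,V)$ denotes cohomology in the category of smooth modules. Put $\xi=\Lambda+\rho$.

A subset $\sigma\subset I$ is \emph{spherical} if $W_\sigma$ is finite. Its Levi subgroup $M_\sigma$ is then a split reductive group. A \emph{cell} of type $\sigma$ is a pair $c=(\sigma,w)$ with $\sigma$ spherical and
\[
w\in W^\sigma=\{w\in W: w^{-1}\alpha_i>0 \text{ for } i\in\sigma\}.
\]
Let $F_c$ be the irreducible $M_\sigma$-module of highest weight $w\xi-\rho$. We write $H^*_{\rm disc}(c)$ for the relative Lie algebra cohomology of the discrete spectrum of $M_\sigma(\Z)$ with coefficients in $F_c$, and $H^*_{\rm cusp}(c)$ for its cuspidal part. Let $\xi_c$ be the barycenter of $W_\sigma w\xi$, and let $D(c)$ be the set of $j\notin\sigma$ for which $\la\xi_c,\alpha_j^\vee\ra$ is negative. Zero values are resolved by a generic perturbation of $\xi$ (Definition \ref{descent}). Let $L_c$ be the simplicial complex of nonempty subsets $J\subset I\setminus(\sigma\cup D(c))$ such that $\sigma\cup J$ is spherical. As usual $\widetilde H^{-1}(\varnothing)=\C$.

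\begin{theorem}\label{main1}
For every dominant integral $\Lambda$ there is a spectral sequence converging to $H^*(\Gamma,V)$ whose first page, in total degree $n$, is
\begin{equation}\label{E1}
\bigoplus_{c=(\sigma,w)}\ \bigoplus_{p+q=n-\ell(w)}\widetilde H^{p-1}(L_c)\otimes H^q_{\rm disc}(c).
\end{equation}
In particular each $H^n(\Gamma,V)$ is finite-dimensional. The sum of the groups $H^{n-\ell(w)}_{\rm cusp}(c)$ over all cells of maximal spherical type is a direct summand of $H^n(\Gamma,V)$.
\end{theorem}

Call $c$ \emph{dominant} if $D(c)=\varnothing$. The map $c\mapsto w^{-1}W_\sigma w$ is a bijection from the dominant cells to the finite parabolic subgroups of $W$. Let $H^*(\Gamma,\partial;V)$ be the cohomology of $\Gamma$ relative to its proper parabolic subgroups of infinite type (Subsection \ref{coh}). It equals $H^*(\Gamma,V)$ when every proper subset of $I$ is spherical. This is the case for all loop groups and all compact hyperbolic groups, including those of rank $2$.

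\begin{theorem}\label{main2}
Suppose that $\la\Lambda,\alpha_i^\vee\ra>0$ for all $i$. Then
\[
H^n(\Gamma,\partial;V)\ \cong\bigoplus_{c=(\sigma,w)\ \rm dominant}H_{\rm cusp}^{\,n-\ell(w)-(r-1-|\sigma|)}(c).
\]
For arbitrary dominant integral $\Lambda$, the same sum with $H_{\rm disc}$ in place of $H_{\rm cusp}$ is the first page of a spectral sequence converging to $H^*(\Gamma,\partial;V)$.
\end{theorem}

The answer differs from the finite-dimensional one. There a cusp form contributes through the chamber in which the parameter $-\xi_c$ of its Eisenstein series is positive. Here no such chamber exists, and the form contributes through the negative chamber, with an extra shift $r-1-|\sigma|$ in degree. The shift vanishes exactly for maximal parabolic subgroups, which are the ones appearing in the entirety theorems above.

The main idea is to treat the automorphic forms on all the $M_\sigma$ as one object, linked by constant term maps. We filter this object so that each graded piece lives on an interval of subsets of $I$ (Theorem \ref{filt}). Only Eisenstein series on finite-dimensional groups are needed, so no question of convergence arises. The analytic input is due to Langlands and Franke, and the algebraic input to Garland and Lepowsky \cite{GL}. Decomposing a Kac--Moody group along its spherical parabolic subgroups is a standard method \cite{Ki,AR}. The use of descent sets is modelled on Davis' computation for Coxeter groups \cite{D2}.

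Section \ref{examples} treats examples, among them the Feingold--Frenkel group and $E_{10}$. For the Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$ we find that $H^3(\Gamma,\C)$ consists of two classes attached to Ramanujan's $\Delta$.

The main hope for Kac--Moody Eisenstein series has been the continuation of new $L$-functions \cite{Sh,BK}, and we do not achieve this. Our theorems show instead that automorphic forms on finite-dimensional groups account for all the cohomology of $\Gamma$. We also leave open the determination of the differentials in \eqref{E1} in general.

\section{Kac--Moody groups and Eisenstein series on Levi subgroups}

This section fixes notation and collects the finite-dimensional results that we use.

\subsection{Kac--Moody groups}
Fix a symmetrizable generalized Cartan matrix with infinite Weyl group. Choose a realization on a lattice $\fh_\Z$ in which the simple roots are linearly independent and the simple coroots are part of a basis. Put $\fh=\fh_\Z\otimes\R$, and let $T$ be the split torus with cocharacter lattice $\fh_\Z$. Fix $\rho\in\fh_\Z^*$ and $\rho^\vee\in\fh$ with $\la\rho,\alpha_i^\vee\ra=\la\alpha_i,\rho^\vee\ra=1$ for all $i$. For $x,y\in\fh^*$ write $x\le y$ if $y-x\in\sum_i\R_{\ge0}\alpha_i$.

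Let $G$ be the group of $\Q$-points of the complete Kac--Moody group; see \cite[Ch.~6]{Ku} and \cite[Ch.~8]{Ma}. It has a Tits system with Borel subgroup $B=T\ltimes U$, where $U$ is pro-unipotent. For spherical $\theta$, the subgroup $P_\theta=BW_\theta B$ is pro-algebraic, with Levi decomposition $M_\theta\ltimes N_\theta$. The group $G$ is the amalgam of these $P_\theta$.

The \emph{$\theta$-degree} of $\sum n_i\alpha_i$ is $\sum_{i\notin\theta}n_i$. The roots of $\theta$-degree at least $k\geq1$ define a normal subgroup $N_{\theta,k}$ of $P_\theta$ of finite codimension. Put $U_k=N_{\varnothing,k}$. For different $\theta$ these filtrations are cofinal with each other, and they define the topology of $G$.

The group $G$ acts on each integrable highest weight module $V(\mu)_\Q$. We let $\Gamma$ be the common stabilizer of the lattices $V(\mu)_\Z$ generated from highest weight vectors by the Kostant form of the enveloping algebra. Put $\Gamma_\theta=M_\theta(\Z)$.

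\begin{lemma}\label{arith}
The group $\Gamma$ is transitive on $G/B$. For spherical $\theta$ we have $\Gamma\cap P_\theta=\Gamma_\theta\ltimes(\Gamma\cap N_\theta)$, and the image of $\Gamma\cap N_\theta$ in $N_\theta/N_{\theta,k}$ is an arithmetic subgroup.
\end{lemma}

\begin{proof}
For each $i$, the group $\Gamma$ contains a copy of $SL_2(\Z)$ which is transitive on $P_{\{i\}}/B=\mathbb P^1(\Q)$. Transitivity on $G/B$ follows by induction on the length of a Bruhat cell.

An element $mn\in P_\theta$ acts as $m$ on the graded module attached to the filtration of $V(\mu)$ by $\theta$-degree. The lattice is graded, so $mn\in\Gamma$ implies $m\in\Gamma$ (cf.\ \cite[\S3]{CLL2}). The graded pieces are admissible lattices for $M_\theta$, so $\Gamma\cap M_\theta=M_\theta(\Z)$ by \cite[\S8]{St}.

By cofinality it suffices to prove the last assertion for $\theta=\varnothing$. The simple root elements of $\Gamma$ generate a finitely generated Zariski dense subgroup of the unipotent group $U/U_k$, and such a subgroup is arithmetic. On the other hand, the image of $\Gamma\cap U$ preserves a lattice in the sum of the weight spaces of $V(\rho)$ of depth less than $k$. This representation of $U/U_k$ is faithful. Indeed, let $v$ be a highest weight vector, let $x\ne0$ lie in the root space of $\alpha>0$, and let $y$ lie in that of $-\alpha$ with $(x|y)=1$. Then $xyv=(\rho|\alpha)v\neq0$.
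\end{proof}

\subsection{Cohomology}\label{coh}
A complex $\Gamma$-module is \emph{smooth} if all stabilizers are open. The module $V$ is smooth. We define $H^*(\Gamma,V)=\mathrm{Ext}^*(\C,V)$ in the category of smooth modules.

Let $\mathcal B$ be the building of $G$. Its simplices of dimension $r-1-|\theta|$ are the cosets $gP_\theta$, $\theta\subsetneq I$, and it is contractible because $W$ is infinite. The simplices with $\theta$ not spherical form a subcomplex $\mathcal B_\infty$. We put
\[
H^*(\Gamma,\partial;V)=\mathrm{Ext}^*(C_*(\mathcal B,\mathcal B_\infty),V).
\]
This is $H^*(\Gamma,V)$ if $\mathcal B_\infty$ is empty.

\begin{lemma}\label{limit}
Let $\theta$ be spherical, $\Pi=\Gamma\cap P_\theta$ and $\Pi_k=\Gamma\cap N_{\theta,k}$. If $A$ is the increasing union of $\Pi/\Pi_k$-modules $A_k$, then $H^q(\Pi,A)=\varinjlim H^q(\Pi/\Pi_k,A_k)$.
\end{lemma}

\begin{proof}
The groups $\Pi/\Pi_k$ are arithmetic, so their cohomology commutes with direct limits \cite{BS}. Hence the right side is unchanged if $A_k$ is replaced by $A^{\Pi_k}$, and it depends only on $A$. Every short exact sequence of smooth modules is an increasing union of short exact sequences of $\Pi/\Pi_k$-modules, so the right side is a $\delta$-functor. It equals $A^\Pi$ for $q=0$. It vanishes for $q>0$ when $A$ is injective, because each $A^{\Pi_k}$ is then injective.
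\end{proof}

\subsection{Eisenstein series on Levi subgroups}
We identify a cell $c=(\sigma,w)$ with the pair $(\sigma,W_\sigma w)$. Throughout, $c'=(\sigma',w')$ and $c''=(\sigma'',w'')$. We say that $c'$ is \emph{below} $c$ if $\sigma'\subset\sigma$ and $w'\in W_\sigma w$. Put
\[
W_c=w^{-1}W_\sigma w,\qquad y_c=\frac1{|W_\sigma|}\sum_{u\in W_\sigma}uwy\quad(y\in\fh^*).
\]
Two cells are \emph{associate} if $W_c=W_{c'}$, in which case $y_{c'}=w'w^{-1}y_c$. They are \emph{$\theta$-associate} if, in addition, they are below the same cell of type $\theta$.

Let $K_\sigma\subset M_\sigma(\R)$ be the maximal compact subgroup fixed by the Chevalley involution. Write $M_\sigma(\R)={}^\circ M_\sigma\times\exp\fa_\sigma$, where $\fa_\sigma$ is the center of $\fm_\sigma$ and ${}^\circ M_\sigma$ has Lie algebra $\fl_\sigma=[\fm_\sigma,\fm_\sigma]$. Then
\[
H^*_{\rm disc}(c)=H^*\big(\fl_\sigma,K_\sigma;L^2_{\rm disc}(\Gamma_\sigma\backslash{}^\circ M_\sigma)\otimes F_c\big).
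\]
This space is finite-dimensional. For $\sigma\subset\theta$ we write $\Ind_\sigma^\theta$ for unnormalized parabolic induction from $(\fm_\sigma,K_\sigma)$-modules to $(\fm_\theta,K_\theta)$-modules.

Let $\cA_c$ be the space of automorphic forms on $\Gamma_\sigma\backslash M_\sigma(\R)$ whose generalized infinitesimal character is that of $F_c^*$. Its elements are finite sums of functions
\[
m\exp a\longmapsto f(m)\,p(a)\,e^{\la\rho-\xi_c,a\ra}\qquad(m\in{}^\circ M_\sigma,\ a\in\fa_\sigma),
\]
with $p$ a polynomial. Thus their normalized exponent is $-\xi_c$. Let $\cD_c\subset\cA_c$ be the subspace in which the $f$ are square integrable.

Since $\xi$ is regular, distinct cells of the same type give distinct infinitesimal characters. Put $\cA_\theta=\bigoplus_{w\in W^\theta}\cA_{(\theta,w)}$. For $\sigma\subset\theta$, the constant term along $P_\sigma\cap M_\theta$ maps $\cA_{(\theta,w)}$ into the sum of the $\Ind_\sigma^\theta\cA_c$ over the cells $c$ of type $\sigma$ below $(\theta,w)$. For $\varphi\in\cA_\theta$ we denote the $c$-component of the constant term by $\varphi_c$. The \emph{tempered} forms are
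\[
\cT_c=\{\varphi\in\cA_c:\ \varphi_{c'}\ne0\ \Longrightarrow\ \xi_{c'}\ge\xi_c\}.
\]

Call $y\in\fh^*$ \emph{$\theta$-antidominant} if $\la y,\alpha_i^\vee\ra\le0$ for $i\in\theta$. By Langlands' combinatorial lemma \cite[IV.6]{BW}, the set $x-\sum_{i\in\theta}\R_{\ge0}\alpha_i$ has a greatest $\theta$-antidominant element $x^\theta$. Here $-x^\theta$ is the projection of $-x$ to the closed dominant chamber of $M_\theta$. Put $h(x)=\la\xi-x,\rho^\vee\ra$ and
\[
F_t\cA_\theta=\{\varphi\in\cA_\theta:\ \varphi_c\ne0\ \Longrightarrow\ h(\xi_c^\theta)\le t\}.
\]
Define $F_{<t}$ in the same way. Up to reindexing, this is Franke's filtration on each summand of $\cA_\theta$.

\begin{theorem}[Franke]\label{franke}
Let $\theta$ be spherical.
\begin{enumerate}
\item[(a)] The inclusion of the automorphic forms in $C^\infty(\Gamma_\theta\backslash M_\theta(\R))$ induces an isomorphism on $(\fm_\theta,K_\theta)$-cohomology with coefficients in any finite-dimensional algebraic representation.
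\item[(b)] The map $\varphi\mapsto(\varphi_c)$ is an isomorphism
\[
F_t\cA_\theta/F_{<t}\cA_\theta\longrightarrow\bigoplus_c\Ind_\sigma^\theta\cT_c .
\]
The sum is over the cells with $\sigma\subset\theta$, $h(\xi_c)=t$, and $\la\xi_c,\alpha_j^\vee\ra<0$ for all $j\in\theta\setminus\sigma$.
\item[(c)] Let $c'$ run over the cells below $c$ with $\xi_{c'}=\xi_c$. Eisenstein series and their derivatives at the origin of the unitary axis define maps $E_{c'}:\Ind_{\sigma'}^\sigma\cD_{c'}\to\cT_c$. The image of $E_{c'}$ depends only on the $\sigma$-association class of $c'$, and $\cT_c$ is the direct sum of these images over the classes.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 18]{F}, part (b) is \cite[Theorem 14 and its proof]{F}, and part (c) is \cite[Theorems 13 and 15]{F}; see also \cite{Wa}. These are stated adelically and modulo the center. We have taken level one and tensored with exponential polynomials on the center.

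The map $E_c$ in (c) is the inclusion of $\cD_c$. Let $p_c:\cT_c\to\cD_c$ be the projection along the other summands.

\begin{lemma}\label{const}
Let $c',c''$ be below $c$, with $\xi_{c'}=\xi_{c''}=\xi_c$, and let $\varphi=E_{c'}f$. Then $p_{c'}(\varphi_{c'})=f$, and $p_{c''}(\varphi_{c''})=0$ unless $c''$ is $\sigma$-associate to $c'$.
\end{lemma}

\begin{proof}
The constant term of the Eisenstein series along $\sigma''$ is a sum over the minimal representatives $u$ of $W_{\sigma''}\backslash W_\sigma/W_{\sigma'}$ \cite[Lemma 6.10]{BL}. Let $\sigma_u$ be the set of $i\in\sigma'$ for which $u\alpha_i$ is a simple root of $M_{\sigma''}$. The $u$-term is an Eisenstein series on $M_{\sigma''}$, formed by applying the intertwining operator of $u$ to the constant term of $f$ along $\sigma_u$.

Suppose $\sigma_u\neq\sigma'$. By square integrability, the exponents of that constant term differ from $-\xi_c$ by strictly negative combinations of the projections of the $\alpha_i$, $i\in\sigma'\setminus\sigma_u$. The element $u$ sends these roots to positive roots outside $M_{\sigma''}$. So the exponent $-\xi_c$ does not occur in the $u$-term.

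The remaining terms are holomorphic on the unitary axis. If $|\sigma'|<|\sigma''|$, they are killed by $p_{c''}$. Otherwise the $u$-term belongs to the cell $(\sigma'',W_{\sigma''}uw')$. This cell is $\sigma$-associate to $c'$. It equals $c'$ only for $u=1$, and that term is $f$.
\end{proof}

We need two further standard facts. The first is the decomposition by cuspidal support, \cite[III.2.6]{MW} and \cite[Theorem 1.4]{FS}. It gives
\begin{equation}\label{support}
\cA_\theta=\bigoplus_R\cA_\theta^R,
\end{equation}
where $R$ runs over the finite parabolic subgroups of $W$. A form $\varphi$ lies in $\cA_\theta^R$ when the cuspidal part of $\varphi_c$ vanishes for all $c$ with $W_c\ne R$. Constant terms and Eisenstein series respect \eqref{support}. The summand of $\cD_c$ with $R=W_c$ is its cuspidal part.

The second fact is that
\begin{equation}\label{regular}
H^*_{\rm disc}(c)=H^*_{\rm cusp}(c)\qquad\text{if $\Lambda$ is regular.}
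\end{equation}
Indeed, $\la w\xi,\alpha_i^\vee\ra\ge2$ for $i\in\sigma$, so $F_c$ has regular highest weight. A unitary representation with nonzero cohomology for such coefficients is tempered \cite{VZ}. A discrete automorphic representation which is tempered at infinity is cuspidal \cite{Wal}.

\section{Reduction to Levi subgroups}

\subsection{Systems of modules}
A \emph{system} $Y$ consists of an $(\fm_\theta,K_\theta)$-module $Y_\theta$ for each spherical $\theta$, together with transitive $(\fp_\sigma,K_\sigma)$-equivariant maps $Y_\theta\to Y_\sigma$ for $\sigma\subset\theta$. Here $\fn_\theta$ acts trivially on $Y_\theta$. The spaces $\cA_\theta$ form a system $\cA$, the maps being constant terms restricted to $M_\sigma(\R)$.

For a system $Y$ put
\[
C_\theta(Y)=\big({\textstyle\bigwedge^*}(\fp_\theta/\fk_\theta)^\vee\otimes Y_\theta\otimes V\big)^{K_\theta},
\]
with the differential of relative Lie algebra cohomology. The symbol $\vee$ denotes the continuous dual. The Iwasawa decomposition of $M_\theta(\R)$ gives $\fp_\theta/\fk_\theta=\fp_\sigma/\fk_\sigma$ for $\sigma\subset\theta$. Hence $\theta\mapsto C_\theta(Y)$ is a presheaf of complexes on the poset of spherical subsets. The functor $C$ is exact and commutes with increasing unions. By Frobenius reciprocity,
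\begin{equation}\label{shapiro}
C_\theta(Y)=C_\sigma(Y)\qquad\text{if } Y_\theta=\Ind_\sigma^\theta Y_\sigma .
\end{equation}

The complex $\bigwedge^*\fn_\theta^\vee\otimes V$ consists of semisimple $M_\theta$-modules, so it is homotopy equivalent to its cohomology. By the theorem of Garland and Lepowsky (\cite{GL}, \cite[\S3.2]{Ku}), its cohomology in degree $q$ is the sum of the $F_{(\theta,w)}$ with $\ell(w)=q$. Therefore
\begin{equation}\label{kostant}
H^nC_\theta(Y)=\bigoplus_{w\in W^\theta}H^{n-\ell(w)}\big(\fm_\theta,K_\theta;Y_\theta\otimes F_{(\theta,w)}\big).
\end{equation}

\subsection{The comparison isomorphism}
To a presheaf of complexes $C$ we attach two double complexes, whose $p$-th columns are
\[
\bigoplus_{\theta_0\subsetneq\dots\subsetneq\theta_p}C_{\theta_0}\qquad\text{and}\qquad\bigoplus_{|\theta|=r-1-p}C_\theta .
\]
All subsets here are spherical, and the horizontal differentials are the usual alternating sums. We denote the total complexes by $\Tot C$ and $\Tot^\partial C$.

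\begin{proposition}\label{compare}
We have $H^*(\Gamma,V)\cong H^*\Tot C(\cA)$ and $H^*(\Gamma,\partial;V)\cong H^*\Tot^\partial C(\cA)$.
\end{proposition}

\begin{proof}
The space $X=P_\theta(\R)/K_\theta$ does not depend on the spherical subset $\theta$. The actions of the groups $P_\theta$ on it are compatible, so their amalgam $G$ acts. For each $\theta$, the space $X$ is the inverse limit of the contractible manifolds $X_k=N_{\theta,k}(\R)\backslash X$. Let $V_k\subset V$ be the sum of the weight spaces of $\theta$-depth less than $k$. It is a finite-dimensional module for $P_\theta/N_{\theta,k}$. The complex
\[
\Omega=\bigcup_k\Omega^*(X_k)\otimes V_k
\]
is independent of $\theta$, by cofinality. By the Poincar\'e lemma it is a resolution of $V$ by smooth $\Gamma$-modules. The arithmetic group $(\Gamma\cap P_\theta)/(\Gamma\cap N_{\theta,k})$ acts properly on $X_k$, so the modules $\Omega^q(X_k)\otimes V_k$ are acyclic for it. By Lemma \ref{limit}, each $\Omega^q$ is acyclic for $\Gamma\cap P_\theta$.

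The order complex of the poset of cosets $gP_\theta$ with $\theta$ spherical is the Davis realization of $\mathcal B$, and it is contractible \cite{D1}. By Lemma \ref{arith}, its $p$-chains form the module $\bigoplus_{\theta_0\subsetneq\dots\subsetneq\theta_p}\C[\Gamma/\Gamma\cap P_{\theta_0}]$. Likewise $C_p(\mathcal B,\mathcal B_\infty)$ is the sum of the $\C[\Gamma/\Gamma\cap P_\theta]$ over spherical $\theta$ with $|\theta|=r-1-p$. These subgroups are open, so Shapiro's lemma applies. The two cohomology groups are therefore computed by $\Tot$ and $\Tot^\partial$ of the presheaf $\theta\mapsto\Omega^{\Gamma\cap P_\theta}$.

Averaging over the compact nilmanifolds of Lemma \ref{arith} defines
\[
\Omega^{\Gamma\cap P_\theta}\longrightarrow\Omega^{\Gamma_\theta N_\theta(\R)} .
\]
This map is a left inverse of the inclusion, which is a quasi-isomorphism at each level $k$ by the theorem of Nomizu and van Est. So it is itself a quasi-isomorphism. By \cite[VII.2]{BW}, its target is $C_\theta(\mathcal F)$, where $\mathcal F_\theta$ is the space of $K_\theta$-finite smooth functions on $\Gamma_\theta\backslash M_\theta(\R)$. For $\sigma\subset\theta$, averaging over $N_\sigma$ is averaging over $N_\theta$ followed by the constant term along $P_\sigma\cap M_\theta$. We thus have a quasi-isomorphism of presheaves to $C(\mathcal F)$.

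Finally, $C(\cA)\to C(\mathcal F)$ is a quasi-isomorphism by \eqref{kostant}, Theorem \ref{franke}(a) and Wigner's lemma on infinitesimal characters \cite[I.4]{BW}.
\end{proof}

\section{The Eisenstein filtration}

In this section we prove the main theorems. Fix $\eta\in\fh^*$ such that the numbers $\la\eta,\alpha_i^\vee\ra$ are positive and linearly independent over $\Q$.

\begin{definition}\label{descent}
The \emph{descent set} $D(c)$ is the set of $j\notin\sigma$ for which the pair $(\la\xi_c,\alpha_j^\vee\ra,\la\eta_c,\alpha_j^\vee\ra)$ is lexicographically negative. The system $\cI(c)$ is given by
\[
\cI(c)_\theta=\begin{cases}\Ind_\sigma^\theta\cD_c&\text{if }\sigma\subset\theta\subset\sigma\cup D(c),\\0&\text{otherwise,}\end{cases}
\]
the nonzero maps being restriction of functions.
\end{definition}

Both main theorems will be deduced from the following statement.

\begin{theorem}\label{filt}
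The cells can be enumerated as $c_1,c_2,\dots$ so that $\cA$ is the union of subsystems $0=F^0\subset F^1\subset\cdots$ with $F^n/F^{n-1}\cong\cI(c_n)$. The filtration and these isomorphisms respect the decomposition \eqref{support}.
\end{theorem}

We begin with the combinatorics of cells.

\begin{lemma}\label{comb}
Let $c=(\sigma,w)$ be a cell.
\begin{enumerate}
\item[(i)] We have $h(\xi_c)\ge\ell(w)$.
\item[(ii)] The set $\sigma\cup D(c)$ is spherical.
\item[(iii)] Exactly one cell associate to $c$ is dominant.
\item[(iv)] Let $\theta\supset\sigma$ be spherical. Exactly one cell $c'$ which is $\theta$-associate to $c$ satisfies $\theta\subset\sigma'\cup D(c')$. If $W_\theta$ fixes $\xi_c$ and $c\ne c'$, then $h(\eta_c)<h(\eta_{c'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in W_\sigma$ we have $h(uw\xi)\ge\ell(uw)\ge\ell(w)$. Averaging gives (i).

Each $uw\xi$ and each $uw\eta$ is positive on all but finitely many positive real coroots. The same therefore holds for $\xi_c$ and $\eta_c$. But $\xi_c$ is nonpositive on all positive coroots of $\sigma\cup D(c)$. This proves (ii).

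Let $\beta$ be a real root which is not a root of $M_\sigma$. The $W_\sigma$-average of $\beta^\vee$ is a nonzero rational combination of simple coroots, so $\la\eta_c,\beta^\vee\ra\ne0$. Put $\zeta=\xi+\varepsilon\eta$. By the finiteness just noted, we can choose $\varepsilon>0$ so that, for all such $\beta$, the number $\la\zeta_c,\beta^\vee\ra$ is nonzero and has the lexicographic sign of $(\la\xi_c,\beta^\vee\ra,\la\eta_c,\beta^\vee\ra)$.

The point $\zeta_c$ lies in the Tits cone. Its stabilizer is thus generated by reflections, and so equals $W_\sigma$. It follows that $c'\mapsto\zeta_{c'}$ is a bijection from the associates of $c$ to those $W$-conjugates of $\zeta_c$ whose stabilizer is a standard parabolic subgroup. The $\theta$-associates correspond to the $W_\theta$-conjugates, and $D(c')=\{j:\la\zeta_{c'},\alpha_j^\vee\ra<0\}$.

Now $\zeta_c$ has a unique dominant $W$-conjugate and a unique $\theta$-antidominant $W_\theta$-conjugate, and both have standard stabilizers. This proves (iii) and the first part of (iv). If $c\neq c'$ in (iv), then $h(\zeta_c)<h(\zeta_{c'})$. When $\xi_c=\xi_{c'}$, this is the stated inequality.
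\end{proof}

The next lemma shows that Franke's filtrations for the different Levi subgroups fit together.

\begin{lemma}\label{sub}
The spaces $F_t\cA_\theta$ form a subsystem $F_t$ of $\cA$. If $\varphi\in F_t\cA_\theta$, $\sigma\subset\theta$ and $h(\xi_c)=t$, then $\varphi_c\in\Ind_\sigma^\theta\cT_c$.
\end{lemma}

\begin{proof}
Let $\sigma\subset\theta$ and $x\in\fh^*$. Write $x^\theta=x-a-b$, where $a$ and $b$ are nonnegative combinations of the simple roots in $\sigma$ and in $\theta\setminus\sigma$ respectively. For $i\in\sigma$ we have $\la b,\alpha_i^\vee\ra\le0$, so $x-a=x^\theta+b$ is $\sigma$-antidominant. Hence $x^\theta\le x-a\le x^\sigma$, and $h(x^\sigma)\le h(x^\theta)$. The first assertion now follows from the transitivity of constant terms.

For the second, let $c'$ be below $c$ with $\varphi_{c'}\ne0$. The element $\xi_{c'}^\sigma$ is $\sigma$-antidominant and has $W_\sigma$-average $\xi_c$, so $\xi_{c'}^\sigma\le\xi_c$. On the other hand $h(\xi_{c'}^\sigma)\le t=h(\xi_c)$. Therefore $\xi_c=\xi_{c'}^\sigma\le\xi_{c'}$.
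\end{proof}

For a cell $c$ with $h(\xi_c)=t$ and a spherical $\theta\supset\sigma$, we can now define
\[
r_c:F_t\cA_\theta/F_{<t}\cA_\theta\longrightarrow\Ind_\sigma^\theta\cD_c,\qquad\varphi\longmapsto p_c(\varphi_c).
\]
This makes sense on the quotient because $h(\xi_c^\theta)\ge t$. These maps are compatible with restriction from $\theta$ to a smaller subset containing $\sigma$. Call $c$ \emph{$\theta$-leading} if $\sigma\subset\theta\subset\sigma\cup D(c)$.

\begin{lemma}\label{triangular}
Fix $t$ and $\theta$, and consider the cells with $h(\xi_c)=t$ and $\sigma\subset\theta$.
\begin{enumerate}
\item[(i)] The maps $r_c$ for the $\theta$-leading cells give an isomorphism $F_t\cA_\theta/F_{<t}\cA_\theta\cong\bigoplus_c\Ind_\sigma^\theta\cD_c$.
\item[(ii)] If $c$ is not $\theta$-leading, then either $r_c=0$, or $r_c$ factors through $r_{c'}$ for a $\theta$-leading cell $c'$ with $\xi_{c'}=\xi_c$ and $h(\eta_{c'})>h(\eta_c)$.
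\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi_c$ is not $\theta$-antidominant, then $c$ is not $\theta$-leading. In this case $h(\xi_c^\theta)>t$, so $r_c=0$.

Otherwise put $\omega=\{i\in\theta:\la\xi_c,\alpha_i^\vee\ra=0\}$, and let $e$ be the cell of type $\omega$ above $c$. Then $\xi_e=\xi_c$, and $e$ is one of the cells of Theorem \ref{franke}(b). The map $r_c$ factors through $\varphi\mapsto\varphi_e$. By Theorem \ref{franke}(b) and the exactness of induction, it suffices to prove (i) and (ii) for $\cT_e$ and for the cells $c$ below $e$ with $\xi_c=\xi_e$.

For these cells $\theta\setminus\omega\subset D(c)$, so $c$ is $\theta$-leading exactly when it is $\omega$-leading. By Lemma \ref{comb}(iv), each $\omega$-association class contains exactly one leading cell $c'$, and $h(\eta_{c'})$ is strictly largest in the class. By Theorem \ref{franke}(c), the space $\cT_e$ is the direct sum of the images of the $E_{c'}$ for these $c'$. By Lemma \ref{const}, $r_{c'}E_{c'}$ is the identity, and $r_cE_{c'}=0$ unless $c$ is in the class of $c'$. Both assertions follow.
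\end{proof}

\begin{proof}[Proof of Theorem \ref{filt}]
By Lemma \ref{comb}(i), only finitely many cells have $h(\xi_c)$ below a given bound. Since $h(\xi_c^\theta)\ge h(\xi_c)$, the filtration $F_t$ has a discrete set of jumps. It is zero for $t<0$, its union is $\cA$, and by Theorem \ref{franke}(b) it jumps only at numbers $h(\xi_c)$.

Enumerate the cells so that the pairs $(h(\xi_c),h(\eta_c))$ are lexicographically nondecreasing. Given $n$, put $t=h(\xi_{c_n})$. Let $F^n_\theta$ consist of the $\varphi\in F_t\cA_\theta$ which are killed by $r_{c_m}$ whenever $m>n$, $h(\xi_{c_m})=t$, and the type of $c_m$ is contained in $\theta$. This defines a subsystem $F^n$, and the union of the $F^n$ is $\cA$.

Write $c_n=c=(\sigma,w)$. If $\sigma\not\subset\theta$, then $F^n_\theta=F^{n-1}_\theta$. If $\sigma\subset\theta$, then $F^{n-1}_\theta$ is the kernel of $r_c$ on $F^n_\theta$. When $c$ is the first cell with its value of $t$, these two statements use the injectivity in Lemma \ref{triangular}(i).

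If $\sigma\subset\theta$ and $c$ is not $\theta$-leading, then $r_c$ vanishes on $F^n_\theta$ by Lemma \ref{triangular}(ii). If $c$ is $\theta$-leading, Lemma \ref{triangular}(i) provides $\varphi\in F_t\cA_\theta$ with $r_c\varphi$ prescribed and all its other leading coordinates zero. By Lemma \ref{triangular}(ii), this $\varphi$ lies in $F^n_\theta$. Hence $r_c$ identifies $F^n/F^{n-1}$ with $\cI(c)$. All the maps used respect \eqref{support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{compare} and Theorem \ref{filt}, the group $H^*(\Gamma,V)$ is the cohomology of a complex with an exhaustive increasing filtration, starting at zero, whose quotients are the $\Tot C(\cI(c))$. The spectral sequence of such a filtration converges. It remains to identify its first page.

Put $\tau=\sigma\cup D(c)$. By \eqref{shapiro}, the presheaf $C(\cI(c))$ is constant on the interval $\sigma\subset\theta\subset\tau$ and zero elsewhere. By \eqref{kostant}, Wigner's lemma and the polynomial Poincar\'e lemma on $\fa_\sigma$, its value $C_c$ on the interval satisfies
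\[
H^n(C_c)=H^{n-\ell(w)}(\fm_\sigma,K_\sigma;\cD_c\otimes F_c)=H_{\rm disc}^{n-\ell(w)}(c).
\]
Let $\mathcal P$ be the poset of spherical $\theta\supset\sigma$, and let $\mathcal P'$ be the subposet where $\theta\not\subset\tau$. Then $\Tot C(\cI(c))$ is the tensor product of $C_c$ with the cochain complex of the pair of order complexes $(|\mathcal P|,|\mathcal P'|)$. The first of these is a cone. The second deformation retracts, by $\theta\mapsto\sigma\cup(\theta\setminus\tau)$, onto the barycentric subdivision of $L_c$. So the pair has cohomology $\widetilde H^{p-1}(L_c)$ in degree $p$, and we obtain \eqref{E1}. In total degree $n$, only the finitely many cells with $\ell(w)\le n$ occur.

Finally, let $\sigma$ be maximal spherical. The cusp forms in $\cA_\sigma$, placed at $\sigma$ and extended by zero, form a direct summand of the system $\cA$. By \eqref{kostant}, it contributes $\bigoplus_wH_{\rm cusp}^{n-\ell(w)}(\sigma,w)$ to $H^n(\Gamma,V)$.
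\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We argue in the same way with $\Tot^\partial$. By Lemma \ref{comb}(ii), every $\theta$ with $\sigma\subset\theta\subset\tau$ is spherical. So $\Tot^\partial C(\cI(c))$ is, up to a shift, the tensor product of $C_c$ with the augmented chain complex of the simplex on $D(c)$. It is acyclic if $D(c)\ne\varnothing$. If $D(c)=\varnothing$, it is $C_c$ placed in column $r-1-|\sigma|$. This gives the spectral sequence.

Now let $\Lambda$ be regular. The filtered complex is the direct sum of its $R$-parts, as in \eqref{support}. By \eqref{regular}, a cell $c$ contributes to the $R$-part only if $W_c=R$. By Lemma \ref{comb}(iii), exactly one such cell is dominant. So all the other quotients in the filtration of the $R$-part are acyclic, and the formula follows.
\end{proof}

\section{Examples}\label{examples}

We write $H^*(\Gamma,V)_R$ and $H^*(\Gamma,\partial;V)_R$ for the summands given by \eqref{support}. The summand with $R=1$ is the part supported on the Borel subgroup. We first give two tools for computing these summands.

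\begin{proposition}\label{column}
Let $\Lambda$ be regular. Suppose that there is $p_0$ such that $\widetilde H^{p-1}(L_c)=0$ whenever $W_c=R$ and $p\ne p_0$. Then
\[
H^n(\Gamma,V)_R\cong\bigoplus_{W_c=R}\widetilde H^{p_0-1}(L_c)\otimes H_{\rm cusp}^{n-\ell(w)-p_0}(c).
\]
\end{proposition}

\begin{proof}
The filtration of $\cA_\theta^R$ respects its decomposition by infinitesimal characters, which is indexed by the cells $e$ of type $\theta$. The cells $c$ below $e$ with $W_c=R$ are $\theta$-associate, so at most one of them is $\theta$-leading. By \eqref{regular}, each of these summands of $C_\theta(\cA^R)$ has at most one graded piece with nonzero cohomology. So all connecting maps vanish, and the presheaf $H^qC(\cA^R)$ is filtered by the presheaves $H^qC(\cI(c))$ with $W_c=R$. By hypothesis, $\Tot$ of each of these has cohomology only in degree $p_0$. Hence the spectral sequence of the double complex defining $\Tot C(\cA^R)$ is concentrated in column $p_0$ on its second page, with the stated terms.
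\end{proof}

\begin{proposition}\label{borel}
For any dominant integral $\Lambda$, the total space $H^*(\Gamma,\partial;V)_1$ is finite-dimensional. The first page of its spectral sequence, in total degree $n$, is
\[
\bigoplus_\sigma H^{n-(r-1-|\sigma|)}(\fl_\sigma,K_\sigma;\C_\Lambda),
\]
the sum being over the spherical $\sigma$ with $\la\Lambda,\alpha_i^\vee\ra=0$ for all $i\in\sigma$.
\end{proposition}

\begin{proof}
Let $c$ be dominant. Suppose that a representation with cuspidal support on $T$ occurs in $\cD_c$. Its component at a prime is spherical, with parameter $-w\xi$ on the derived group, where it is unitary. Its spherical function is bounded there, so the restriction of $w\xi$ to the derived torus lies in the convex hull of the $W_\sigma$-orbit of the restriction of $\rho$ \cite[\S4.7]{Mac}. Since $w\xi$ is strictly dominant and integral for $M_\sigma$, this forces $\la w\xi,\alpha_i^\vee\ra=1$ for $i\in\sigma$. The local component is then trivial on the derived group. By strong approximation, the forms are constant on ${}^\circ M_\sigma$.

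For $i\in\sigma$, the positive coroot $w^{-1}\alpha_i^\vee$ has value $1$ on $\Lambda+\rho$. So it is simple and orthogonal to $\Lambda$. Thus $W_c$ is a standard parabolic subgroup $W_{\sigma'}$. The cell $(\sigma',1)$ is dominant, so it equals $c$ by Lemma \ref{comb}(iii).
\end{proof}

\begin{ex}[Rank 2]
Take the Cartan matrix $\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$ with $a\ge3$, let $\fh_\Z$ be the coroot lattice, and let $\Lambda=0$. Put $u_{-1}=-1$, $u_0=1$ and $u_{n+1}=au_n-u_{n-1}$. Let $s(k)$ be the dimension of the space of cusp forms of weight $k$ for $SL_2(\Z)$. We claim that
\[
\sum_n\dim H^n(\Gamma,\C)\,t^n=\begin{cases}1+2\sum_{n\ge0}s(u_n+1)\,t^{n+1}&a\text{ odd},\\[2pt] 1+2t^2+4\sum_{n\ge0}s(u_n+1)\,t^{n+1}&a\text{ even}.\end{cases}
\]

The set $W^{\{1\}}$ has one element $w$ of each length $n$, and $w\rho$ takes the values $u_n$ and $-u_{n-1}$ on $\alpha_1^\vee$ and $\alpha_2^\vee$. The group $\Gamma_{\{1\}}$ is generated by $SL_2(\Z)$ and $\alpha_2^\vee(-1)$. For odd $a$, the latter reverses the orientation of the upper half plane. For even $a$, it is central and acts trivially on $F_c$, because all the $u_n$ are odd. By Eichler--Shimura, $H^1_{\rm cusp}(c)$ has dimension $s(u_n+1)$ or $2s(u_n+1)$ accordingly. The cells of type $\{2\}$ give the same amount.

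In Proposition \ref{borel}, the first page has dimension $2$ in degree $0$ and dimension $1$ in degree $1$. In degree $2$ it has dimension $0$ for odd $a$ and $2$ for even $a$. Since $H^0(\Gamma,\C)=\C$, the class in degree $1$ is killed. This proves the claim. It also shows that the spectral sequence of Theorem \ref{main2} need not degenerate when $\Lambda$ is singular.

For $a=3$, the $u_n$ are the Lucas numbers $1,4,11,29,76,199,\dots$, and the series begins $1+2t^3+4t^4+32t^6$.
\end{ex}

\begin{ex}[$E_{10}$]
Let $j$ be the node whose removal leaves the affine diagram $E_9$. The only subsets which are not spherical are $I$ and $I\setminus\{j\}$. The complex $L_c$ is a cone except in two cases, in which it is the boundary of a simplex:
\begin{itemize}
\item $j\in\sigma$ and $D(c)=\varnothing$, which contributes with $p=9-|\sigma|$;
\item $j\notin\sigma$ and $D(c)=\{j\}$, which contributes with $p=8-|\sigma|$.
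\end{itemize}
For regular $\Lambda$, Proposition \ref{column} applies to $R=1$. It shows that $\dim H^n(\Gamma,V)_1$ is the number of $w\ne1$ of length $n-8$ such that $w^{-1}\alpha_i>0$ for all $i\ne j$ and $w\xi-\rho\in2\fh_\Z^*$.
\end{ex}

\begin{ex}[The Feingold--Frenkel group \cite{FF}]
The Cartan matrix is
\[
\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix},
\]
and the maximal spherical subsets are $\{1,3\}$ and $\{2,3\}$. The complex $L_c$ is contractible except in the following cases, in which $\widetilde H^{p-1}(L_c)=\C$ for the indicated $p$:
\[
\begin{array}{c|cccc}
\sigma&\{1,3\},\ \{2,3\}&\{1\},\ \{2\}&\{3\}&\varnothing\\ \hline
D(c)&\varnothing&\{3\}&\varnothing&\{3\}\\
p&0&0&1&1
\end{array}
\]
The first simple reflection is not conjugate to the other two. For regular $\Lambda$, Proposition \ref{column} therefore determines $H^*(\Gamma,V)_R$ for every $R$ except those generated by one reflection conjugate to the second and third simple reflections.
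\end{ex}

\begin{thebibliography}{CGLLM}
\bibitem[AR]{AR} J. Aguad\'e and A. Ruiz, \emph{Cohomology of Kac--Moody groups over a finite field}, arXiv:1206.1352.
\bibitem[BL]{BL} J. Bernstein and E. Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. 37 (2024).
\bibitem[BS]{BS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.
\bibitem[BK]{BK} A. Braverman and D. Kazhdan, \emph{Representations of affine Kac--Moody groups over local and global fields: a survey of some recent results}, arXiv:1205.0870.
\bibitem[CGLLM]{CGLLM} L. Carbone, H. Garland, K.-H. Lee, D. Liu and S. D. Miller, \emph{On the convergence of Kac--Moody Eisenstein series}, arXiv:2005.13636.
\bibitem[CLL1]{CLL1} L. Carbone, K.-H. Lee and D. Liu, \emph{Eisenstein series on rank 2 hyperbolic Kac--Moody groups}, Math. Ann. 367 (2017), 1173--1197.
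\bibitem[CLL2]{CLL2} L. Carbone, K.-H. Lee and D. Liu, \emph{Entirety of certain cuspidal Eisenstein series on Kac--Moody groups}, Algebra Number Theory 16 (2022), 1099--1119.
\bibitem[D1]{D1} M. Davis, \emph{Buildings are CAT(0)}, in Geometry and cohomology in group theory, LMS Lecture Note Ser. 252, 1998.
\bibitem[D2]{D2} M. Davis, \emph{The cohomology of a Coxeter group with group ring coefficients}, Duke Math. J. 91 (1998).
\bibitem[FF]{FF} A. Feingold and I. Frenkel, \emph{A hyperbolic Kac--Moody algebra and the theory of Siegel modular forms of genus 2}, Math. Ann. 263 (1983).
\bibitem[F]{F} J. Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem[FS]{FS} J. Franke and J. Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998).
\bibitem[G80]{G80} H. Garland, \emph{The arithmetic theory of loop groups}, Publ. Math. IH\'ES 52 (1980).
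\bibitem[G06]{G06} H. Garland, \emph{Absolute convergence of Eisenstein series on loop groups}, Duke Math. J. 135 (2006).
\bibitem[GL]{GL} H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976).
\bibitem[GMP]{GMP} H. Garland, S. D. Miller and M. Patnaik, \emph{Entirety of cuspidal Eisenstein series on loop groups}, Amer. J. Math. 139 (2017).
\bibitem[H]{H} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $GL_2$}, Invent. Math. 89 (1987).
\bibitem[Ki]{Ki} N. Kitchloo, \emph{On the topology of Kac--Moody groups}, arXiv:0810.0851.
\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.
\bibitem[La]{La} R. P. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, 1976.
\bibitem[LS]{LS} J.-S. Li and J. Schwermer, \emph{On the Eisenstein cohomology of arithmetic groups}, Duke Math. J. 123 (2004).
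\bibitem[Li]{Li} D. Liu, \emph{Eisenstein series on loop groups}, arXiv:1103.4212.
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.
\bibitem[Ma]{Ma} T. Marquis, \emph{An introduction to Kac--Moody groups over fields}, EMS, 2018.
\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[PS]{PS} M. Patnaik and P. P. Satpathy, \emph{Borel--Serre type bordifications and canonical pairs for loop groups}, arXiv:2507.13980.
\bibitem[Sh]{Sh} F. Shahidi, \emph{Infinite dimensional groups and automorphic $L$-functions}, Pure Appl. Math. Q. 1 (2005).
\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, AMS, 2016.
\bibitem[VZ]{VZ} D. Vogan and G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).
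\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Cohomologie des espaces de formes automorphes (d'apr\`es J. Franke)}, S\'eminaire Bourbaki, Exp. 809, Ast\'erisque 241 (1997).
\bibitem[Wal]{Wal} N. Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator algebras and group representations II, Pitman, 1984.
\end{thebibliography}

\end{document}
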